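# One-sided Gaussian bounds for degenerate elliptic operators: a sharp Dini criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A=-\operatorname{div}C\nabla$ be a degenerate sectorial operator on $\mathbb R^d$ that is elliptic on an open set $\Omega$. We bound its heat kernel $K_t(x,y)$ for $x\in\Omega$ and arbitrary $y\in\mathbb R^d$. Gaussian bounds hold for real measurable coefficients comparable to $wI$, where $w$ is Dini continuous and may vanish on any closed set. A degenerate part with bounded divergence may be added. The Dini condition is optimal. Without any regularity outside $\Omega$, the bounds hold with a modified distance. A theorem of ter Elst and Ouhabaz, which asserts them with the Euclidean distance, is false as stated. We also improve their two-sided bounds for complex coefficients.

## 1. Introduction

### Setting

Let $C:\mathbb R^d\to\mathbb C^{d\times d}$ be measurable with $\|C(x)\|\le M$. Assume that $C(x)\zeta\cdot\bar\zeta$ lies in the closed sector $|\arg z|\le\theta<\pi/2$ for all $x$ and $\zeta$. Let $A=-\operatorname{div}C\nabla$ be the operator of Arendt and ter Elst [AE], and put $S_z=e^{-zA}$. The semigroups of $C_n=C+\frac1nI$ converge strongly to $S_z$ [AE, Corollary 3.9].

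Let $\Omega$ be an open set on which $\operatorname{Re}C\zeta\cdot\bar\zeta\ge\mu|\zeta|^2$, where $\mu>0$. Put
$$\delta(x)=\operatorname{dist}(x,\Omega^c),\qquad r(t,x)=\min\{\sqrt t,\delta(x),1\},\qquad \Lambda=M/\cos^2\theta .$$
A *cut-off* is a function $\chi\in C_b^\infty(\mathbb R^d)$ with $\operatorname{dist}(\operatorname{supp}\chi,\Omega^c)>0$. On its support, $r^{-1}\le c\,t^{-1/2}(1+t)^{1/2}$.

A *modulus* is a continuous nondecreasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$. It is *Dini* if $\int_0^1\omega(s)\,ds/s<\infty$. We write $C\in\mathrm{DMO}(\Omega)$ if, for some Dini modulus $\omega_1$, the mean oscillation of $C$ on every ball in $\Omega$ of radius $s\le1$ is at most $\omega_1(s)$. This is weaker than Hölder or Dini continuity.

### Known results

For real uniformly elliptic $C$, Gaussian bounds are due to Aronson [Ar]. In the present setting, the best results we know are those of ter Elst and Ouhabaz. We use the numbering of the arXiv version of [EO2].

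* For real measurable $C$, the operator $\chi S_t\chi$ has Gaussian bounds with an extra factor $(1+t)^{d/2}$ [EO1].
* For complex $C$ that is Hölder continuous on $\Omega$, the derivatives $\partial_x^\alpha\partial_y^\beta$, $|\alpha|,|\beta|\le1$, of the kernel of $\chi S_z\chi$ have Gaussian bounds with a factor $(1+|z|)^{(d+|\alpha|+|\beta|)/2}$ [EO2, Theorem 1.1].
* For real $C$ with $C|_\Omega\in W^{1,\infty}(\Omega)$, [EO2, Theorem 1.2] asserts that for each $\kappa>0$ there are $a,b>0$ such that
$$\chi S_t\ \text{ has a kernel bounded by }\ a\,t^{-d/2}e^{\kappa t}e^{-b|x-y|^2/t}.\tag{G}$$
It also asserts corresponding bounds for the $x$-gradient.

The proof of the last statement uses derivatives of $C$ on all of $\mathbb R^d$, in [EO2, Lemma 3.1]. The companion paper [EO3] quotes the result under the hypothesis $C\in W^{1,\infty}(\mathbb R^d)$, and records that the general case is not known.

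Lemm, Sigal and Zhang [LSZ] recently proved $L^p$ off-diagonal bounds, $1\le p\le\infty$, for degenerate non-autonomous equations. They also assume globally Lipschitz coefficients. The Gaussian bounds of [CR] concern the different operator $w^{-1}\operatorname{div}C\nabla$, with $w$ an $A_2$ weight.

### New results

Our main hypothesis is the following.

**(D)** $C=C_0+C_1$ with $C_0,C_1$ real, and there are a function $w\ge0$ with a Dini modulus of continuity $\omega$ and constants $N\ge1$, $L\ge0$ such that, for all $\xi\in\mathbb R^d$,
$$C\xi\cdot\xi\ge w|\xi|^2,\qquad \|C_1\|\le Nw,\qquad \|\operatorname{div}(C_0^T\xi)\|_\infty\le L|\xi| .$$

**Theorem 1.** *Assume (D) and let $0<b<1/(4\Lambda)$. There is a measurable function $K$ on $(0,\infty)\times\Omega\times\mathbb R^d$, continuous in $(t,x)$ for every $y$, such that*
$$S_tf(x)=\int K_t(x,y)f(y)\,dy\qquad(x\in\Omega,\ f\in L^1\cap L^2).$$
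*With $r=r(t,x)$ and $D=(|x-y|-Lt)_+$, the following hold for a constant $a$ and all $t,x,y$.*

(i) $|K_t(x,y)|\le a\,r^{-d}e^{-bD^2/t}$.

(ii) *If $C\in\mathrm{DMO}(\Omega)$, then $\nabla_xK$ exists, is continuous in $(t,x)$, and*
$$|\nabla_xK_t(x,y)|\le a\,r^{-d-1}e^{-bD^2/t}.$$

(iii) *If $C\in C^{0,\nu}(\Omega)$ with $0<\nu<1$, then for $|h|<r/8$,*
$$|\nabla_xK_t(x+h,y)-\nabla_xK_t(x,y)|\le a\,(|h|/r)^\nu\, r^{-d-1}e^{-bD^2/t}.$$

Condition (D) covers the following cases.

* $C=wE$, with $E$ real, bounded, measurable and uniformly elliptic, and $w\geq0$ bounded and Dini continuous. Here $L=0$.
* $C$ real and globally Lipschitz. Take $w=0$.
* $C$ real, Lipschitz on $\{\delta<\varepsilon\}$, and only measurable elsewhere. With $\varphi=\min\{1,2\delta/\varepsilon\}$, take $C_1=\varphi C$ and $w=\mu\varphi$.

Since $|x-y|^2\le2D^2+2L^2t^2$, part (i) implies (G) for every $\kappa>0$. For $\theta=0$ the threshold $1/(4\Lambda)$ is optimal, as $C=MI$ shows.

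The second theorem needs no regularity outside $\Omega$, and allows complex coefficients inside.

**Theorem 2.** *Let $0<\varepsilon\le1$ and $U=\{\delta<\varepsilon\}$. Suppose that $C$ is real on $U$, and that either $C$ is real on $\Omega$ or $C\in\mathrm{DMO}(\Omega)$. Let $\Gamma(y)$ be the connected component of $U$ containing $y$ if $y\in U$, and let $\Gamma(y)=\{y\}$ otherwise. Then the conclusions of Theorem 1 hold with*
$$D=\operatorname{dist}(x,\Gamma(y)).$$

Consequently (G) holds, even with $(1+t)^{d/2}$ in place of $e^{\kappa t}$, whenever the components $\Gamma$ of $U$ satisfy
$$\operatorname{diam}\Gamma\le c\,\operatorname{dist}(\Gamma,\operatorname{supp}\chi).\tag{1.1}$$
For small $\varepsilon$, this includes every $\Omega$ with bounded complement.

The third theorem shows that these hypotheses are sharp.

**Theorem 3.** *Let $d\ge2$. In (a)–(c), let $\Omega=\{x_1<-1\}$, and let $\chi\ge0$ be a cut-off equal to $1$ on $\{x_1\le-3\}$. All matrices below are bounded, real, symmetric and nonnegative, and equal $I$ on $\Omega$.*

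(a) *For every concave modulus $\omega$ that is not Dini, there is $C=wI$ with modulus of continuity $c\omega$ for which (G) fails for all $a,b,\kappa>0$.*

(b) *For every concave modulus $\omega$ with $\omega(s)/s\to\infty$ as $s\to0$, there is $C$ with modulus of continuity $c\omega$ for which (G) fails for all $a,b,\kappa>0$.*

(c) *There is a Lipschitz $C$ for which Theorem 1(i), with $D$ replaced by $|x-y|$, fails for all $a,b>0$.*

(d) *Let $\Omega$ and the cut-off $\chi\ge0$ be arbitrary. Suppose (G) holds, with the same constants, for all $C$ with $0\le C\le9I$ and $C=I$ on $\Omega$. Then the components of the interior of $\Omega^c$ satisfy (1.1).*

Thus [EO2, Theorem 1.2] is false as stated, and the question recorded in [EO3] has a negative answer. Among concave moduli of continuity, the exact threshold for (G) is **Dini for scalar coefficients** and **Lipschitz for matrix coefficients**. Part (d) is the converse of the criterion (1.1), apart from the $\varepsilon$-thickening.

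Finally we improve [EO2, Theorem 1.1].

**Theorem 4.** *Let $C\in\mathrm{DMO}(\Omega)$ be complex, and let $0<\theta'<\pi/2-\theta$. For $|\arg z|<\theta'$, the operator $S_z$ has a kernel on $\Omega\times\Omega$. Its derivatives with $|\alpha|,|\beta|\le1$ are continuous in $(z,x,y)$, and for some $a,b>0$,*
$$|\partial_x^\alpha\partial_y^\beta K_z(x,y)|\le a\,(r_xr_y)^{-d/2}\,|z|^{-(|\alpha|+|\beta|)/2}\,e^{-b|x-y|^2/|z|},\qquad r_x=r(|z|,x).$$
*If $C\in C^{0,\nu}(\Omega)$ with $0<\nu<1$, an increment in $x$ of size $|h|<r_x/8$ satisfies the same bound multiplied by $(|h|/r_x)^\nu$. The same holds in $y$.*

Here Hölder continuity is weakened to DMO, and the factor $(1+|z|)^{(d+|\alpha|+|\beta|)/2}$ drops to $(1+|z|)^{d/2}$.

**Methods.** We use Davies' exponential weights [D] and an $L^p$ iteration in the manner of Moser [M], Alikakos [Al] and Fabes–Stroock [FS]. No Sobolev inequality is available for the degenerate form. The new point is to use Lemma 5 instead, at the length scale where $\omega$ is of size $1/p$. The iteration then converges under the Dini condition. Combining weighted $L^2$ bounds with local estimates, as in Sections 4 and 7, is a standard method going back to [Ar] and [LY]. The counterexamples are inspired by Neumann Laplacians on horns [DS].

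## 2. Preliminaries

The matrices $C_n$ satisfy the same hypotheses as $C$, with $M+1/n$ in place of $M$. In (D), add $I/n$ to $C_0$. So to prove bounds for $S_t$ or $S_t^*$ we may assume that $C$ is uniformly elliptic on $\mathbb R^d$, provided our constants do not depend on the global ellipticity constant. The semigroup $S_t^*$ corresponds to $C^*$. For real $C$ both semigroups are positive.

**Weighted $L^2$ bounds.** Write $C=H+iJ$ with $H,J$ Hermitian, and put $|\zeta|_H^2=H\zeta\cdot\bar\zeta$. Sectoriality gives $|J\zeta\cdot\bar\eta|\le\tan\theta\,|\zeta|_H|\eta|_H$. Hence
$$\operatorname{Re}\,C(\zeta-\eta)\cdot\overline{(\zeta+\eta)}\ \ge\ |\zeta|_H^2-|\eta|_H^2-2\tan\theta\,|\zeta|_H|\eta|_H\ \ge\ -\Lambda|\eta|^2.\tag{2.1}$$

Let $\psi$ be real, Lipschitz and bounded above, with $|\nabla\psi|\le\rho$. Then
$$\|e^\psi S_tf\|_2\le e^{\Lambda\rho^2t}\|e^\psi f\|_2,\qquad \|e^\psi\nabla S_tf\|_{L^2(\Omega)}\le c\,t^{-1/2}e^{c\rho^2t}\|e^\psi f\|_2.\tag{2.2}$$
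To see this, assume by truncation that $\psi$ is bounded, and put $u=S_tf$. The first bound follows from (2.1) by differentiating $\|e^\psi u\|_2^2$. Applying it to small rotations $e^{i\vartheta}C$ and using Cauchy's formula gives $\|e^\psi Au\|_2\le ct^{-1}e^{c\rho^2t}\|e^\psi f\|_2$. The second bound then follows from
$$\operatorname{Re}(Au,e^{2\psi}u)\ge\tfrac12\int e^{2\psi}|\nabla u|_H^2-c\rho^2\|e^\psi u\|_2^2.$$

By (2.2), the gradients of the approximating solutions converge weakly on $\Omega$. So also in the degenerate case, $S_tf$ is a weak solution of $\partial_tu=\operatorname{div}C\nabla u$ in $(0,\infty)\times\Omega$.

**Interior estimates.** We use the following known facts about such weak solutions. Let $Q_R=(t-R^2,t]\times B(x,R)$ with $R\le r(t,x)/2$.

**(I0)** If $C$ is real on $\Omega$ or $C\in\mathrm{DMO}(\Omega)$, then
$$\sup_{Q_{R/2}}|u|\le c\,|Q_R|^{-1}\int_{Q_R}|u|.$$
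Locally bounded families of solutions are locally equicontinuous.

**(I1)** If $C\in\mathrm{DMO}(\Omega)$, then
$$\sup_{Q_{R/2}}|\nabla u|\le c\Big(|Q_R|^{-1}\int_{Q_R}|\nabla u|^2\Big)^{1/2}.$$
The gradients of a locally bounded family of solutions are locally equicontinuous. If $C\in C^{0,\nu}(\Omega)$, the right side also bounds $R^\nu[\nabla u(t,\cdot)]_{C^{0,\nu}(B(x,R/2))}$.

For real $C$, (I0) is the De Giorgi–Nash–Moser theorem [M, Ar]. Statement (I1) is [DEK, Theorem 3.1], with the estimates from its proof. A complex equation is a real strongly parabolic system, and the extension to systems is stated at the end of [DEK, §1]. The Hölder case is the classical Schauder estimate. For DMO coefficients, (I0) follows from (I1), Caccioppoli's inequality and the usual lowering of the exponent from $2$ to $1$. The constants are uniform because $R\le1$.

**The key estimate.** Theorems 1 and 2 will both follow from this statement, each with its own $D=D(t,x,y)$.

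**(K)** For every $0<b<1/(4\Lambda)$ there is $a$ such that, whenever $x\in\Omega$, $0<s\le t$ and $|g|\le1_{B(x,r(t,x))}$,
$$|S_s^*g(y)|\le a\,e^{-bD(t,x,y)^2/t}\qquad\text{for a.e. }y\in\mathbb R^d.$$

## 3. The key estimate under the Dini condition

**Lemma 5.** *Let $0\le w\le M$ have modulus of continuity $\omega$. For real $f\in H^1\cap L^1$ and $R>0$,*
$$\int wf^2\le R^2\int w|\nabla f|^2+\omega(R)\int f^2+d^{d/2}MR^{-d}\|f\|_1^2 .$$

*Proof.* Tile $\mathbb R^d$ by cubes $Q$ of diameter $R$, and let $w_Q=\inf_Qw$. On $Q$ we have $w_Q\le w\le w_Q+\omega(R)$. Poincaré's inequality gives
$$w_Q\int_Qf^2\le R^2\int_Qw|\nabla f|^2+M|Q|^{-1}\Big(\int_Q|f|\Big)^2.$$
Add $\omega(R)\int_Qf^2$ and sum over $Q$. ∎

**Proposition 6.** *Assume (D) and let $\eta>0$. There is $a=a(d,M,N,\omega,\eta)$ with the following property. Let $\xi\in\mathbb R^d$, $\rho=|\xi|$, and let $g\ge0$ be bounded with compact support. Then $u(t,y)=e^{\xi\cdot y}S_t^*g(y)$ satisfies*
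$$\|u(t)\|_\infty\le a\,e^{\gamma t}Z_*,$$
*where*
$$\gamma=(\Lambda+2\eta)\rho^2+L\rho,\qquad Z_*=\max\{\|u(0)\|_\infty,\ (1+\rho)^{d/2}\|u(0)\|_2\}.$$

*Proof.* We may assume that $C$ is uniformly elliptic. Then $u$ is an orbit of the analytic semigroup of the form
$$\int C^T(\nabla u-u\xi)\cdot(\nabla v+v\xi)$$
on $H^1$. By Aronson's bound, used only qualitatively, $u$ is bounded in $L^1\cap L^\infty$ on bounded time intervals. This justifies the computations below.

*Step 1: the energy inequality.* Let $p\in\{4,8,16,\dots\}$ and $f=u^{p/2}$. Testing with $u^{p-1}$ gives
$$\frac d{dt}\int u^p=-p\int u^{p-2}\,C^T(\nabla u-u\xi)\cdot(\nabla u+u\xi)+(p-2)\int\Big(C^T\xi\cdot\nabla(f^2)-\frac4p\,C\nabla f\cdot\nabla f\Big).$$
By (2.1), the first term is at most $p\Lambda\rho^2\int f^2$. Since $f^2\in W^{1,1}$, condition (D) gives $\int C_0^T\xi\cdot\nabla(f^2)\le L\rho\int f^2$. It also gives
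$$|C_1^T\xi\cdot\nabla(f^2)|\le2N\rho\, wf|\nabla f|\le\frac2p\,w|\nabla f|^2+\frac p2N^2\rho^2\,wf^2.$$
Therefore
$$\frac d{dt}\int u^p\le p(\Lambda\rho^2+L\rho)\int u^p+(p-2)\Big(\frac p2N^2\rho^2\int wf^2-\frac2p\int w|\nabla f|^2\Big).\tag{3.1}$$

*Step 2: the choice of scale.* Put
$$\sigma_p=\max\Big\{s\in[0,1]:\ \omega(s)\le\frac{2\eta}{N^2p}\Big\}>0,\qquad s_p=\min\Big\{\sigma_p,\frac2{Np}\Big\}.$$
Apply Lemma 5 with $R=s_p/(1+\rho)$. Then $\frac p2N^2\rho^2R^2\le\frac2p$, so the gradient term is absorbed in (3.1). Also $\frac p2N^2\omega(R)\le\eta$ and $\|f\|_1^2=\|u\|_{p/2}^p$. We obtain
$$\frac d{dt}\|u\|_p^p\le p(\gamma-\eta\rho^2)\|u\|_p^p+c\,p^2\rho^2(1+\rho)^ds_p^{-d}\,\|u\|_{p/2}^p .$$

*Step 3: iteration.* Define
$$Z_p=(1+\rho)^{d/p}\sup_{t\ge0}e^{-\gamma t}\|u(t)\|_p,\qquad F(t)=(1+\rho)^de^{-p\gamma t}\|u(t)\|_p^p.$$
We have $Z_2\le Z_*$ by (2.1), and $F(0)\le Z_*^p$. Step 2 gives
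$$F'\le p\rho^2\big(-\eta F+c\,p\,s_p^{-d}Z_{p/2}^p\big).$$
So, with $c_1=\max\{1,c/\eta\}$,
$$Z_p\le\max\big\{Z_*,\ (c_1p\,s_p^{-d})^{1/p}Z_{p/2}\big\}.$$
By induction, $Z_p\le aZ_*$ for all dyadic $p$, where $a=\prod_{p=4,8,\dots}(c_1p\,s_p^{-d})^{1/p}$.

*Step 4: the product converges.* It suffices to bound $\sum_pp^{-1}\log(1/\sigma_p)$. If $\sigma_p<s\le1$, then $1/p<N^2\omega(s)/(2\eta)$. Summing a geometric series,
$$\sum_p\frac1p\log\frac1{\sigma_p}=\int_0^1\sum_{p:\,\sigma_p<s}\frac1p\ \frac{ds}s\le\frac{N^2}\eta\int_0^1\frac{\omega(s)}s\,ds<\infty.$$
Letting $p\to\infty$ in $Z_p\le aZ_*$ finishes the proof. ∎

**Proof of (K) for Theorem 1.** By positivity we may take $g=1_{B(x,r)}$, and by translation $x=0$. Since $r\le\min\{1,\sqrt t\}$,
$$Z_*\le c(1+\rho r)^{d/2}e^{\rho r}\le c'e^{\eta\rho^2t}.$$
Thus, for $s\le t$ and a.e. $y$,
$$S_s^*g(y)\le a\exp\big((\Lambda+3\eta)|\xi|^2t+L|\xi|t-\xi\cdot y\big)$$
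simultaneously for all $\xi\in\mathbb Q^d$. The infimum of the exponent is
$$-\frac{(|y|-Lt)_+^2}{4(\Lambda+3\eta)t}.$$
Taking $\eta$ small gives (K). ∎

## 4. The key estimate without regularity outside $\Omega$

Assume the hypotheses of Theorem 2. We may take $C$ uniformly elliptic. Let $x,t,g$ be as in (K), and put $v(s)=S_s^*g$.

*Points with $\delta(y)>\varepsilon/2$.* Let $0<s\le t$, $\rho\ge0$ and $\psi=-(\rho+s^{-1/2})|\cdot-y|$. Then
$$\|e^\psi g\|_2\le c\min\{\sqrt s,1\}^{d/2}e^{-\rho(|x-y|-\sqrt t)}.$$
Moreover $r(s,y)\ge\frac\varepsilon2\min\{\sqrt s,1\}$, and $\psi\ge-\rho\sqrt t-1$ on $B(y,r(s,y))$. By (I0) and (2.2), applied to $C^*$,
$$|v(s,y)|\le c\exp\big(\Lambda\rho^2t+c\rho\sqrt t-\rho|x-y|\big).$$
Choose $\rho=|x-y|/(2\Lambda t)$. For each $b<1/(4\Lambda)$ we get a constant $a\ge e^b$ with
$$|v(s,y)|\le a\,e^{-b|x-y|^2/t}\qquad(0<s\le t,\ \delta(y)>\varepsilon/2).\tag{4.1}$$
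This proves (K) outside $U$.

*Points of $U$.* Let $\Gamma$ be a component of $U$, and put $m=a\exp(-b\operatorname{dist}(x,\Gamma)^2/t)$. Then $|g|\le m$ on $\Gamma$: if $\Gamma$ meets $B(x,r(t,x))$, then $m\ge ae^{-b}\ge1$.

Fix a complex number $\zeta$ with $|\zeta|=1$, and put
$$z(s)=1_\Gamma\,\big(\operatorname{Re}(\zeta v(s))-m\big)_+ .$$
By (4.1), $z(s)$ vanishes where $\delta>\varepsilon/2$. So $1_\Gamma$ may be replaced here by $1_\Gamma\min\{1,2-2\delta/\varepsilon\}$. That function is Lipschitz, because $\delta=\varepsilon$ on $\partial\Gamma$. Hence $z(s)\in H^1(\mathbb R^d)$. Since $C$ is real on $\Gamma$,
$$\frac12\frac d{ds}\|z\|_2^2=-\int C^T\nabla z\cdot\nabla z\le0.$$
As $z(0)=0$, we get $z=0$ on $[0,t]$. Letting $\zeta$ run through a countable dense subset of the circle gives $|v(s)|\le m$ a.e. on $\Gamma$. This proves (K). ∎

## 5. Proof of Theorems 1 and 2

Let $f\in L^1\cap L^2$. By duality, (K) gives
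$$\int_{B(x,r)}|S_sf|\le a\int e^{-bD(t,x,y)^2/t}|f(y)|\,dy\qquad(0<s\le t).$$
By (I0), the continuous representative of $S_tf$ satisfies
$$|S_tf(x)|\le c\,r^{-d}\int e^{-bD^2/t}|f(y)|\,dy.\tag{5.1}$$
So for each $(t,x)$ there is $k_{t,x}\in L^\infty$ with $S_tf(x)=\int k_{t,x}f$.

Let $f_{y,j}$ be the $L^1$-normalised indicator of the half-open dyadic cube of side $2^{-j}$ containing $y$. Put $u_{y,j}(t,x)=S_tf_{y,j}(x)$. By (5.1) and (I0), these solutions are locally bounded and locally equicontinuous, uniformly in $y$ and $j$. For fixed $(t,x)$, Lebesgue's differentiation theorem gives $u_{y,j}(t,x)\to k_{t,x}(y)$ for a.e. $y$.

Use a countable dense set of points $(t,x)$ together with equicontinuity. We obtain a Borel null set $\mathcal N$ such that $u_{y,j}$ converges locally uniformly for every $y\notin\mathcal N$. In Theorem 2, add $\{\delta=\varepsilon\}$ to $\mathcal N$. This set is null because $|\nabla\delta|=1$ a.e. in $\Omega$. Then $D(t,x,\cdot)$ is continuous at every $y\notin\mathcal N$.

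Define $K_t(x,y)=\lim_ju_{y,j}(t,x)$ for $y\notin\mathcal N$, and $K_t(x,y)=0$ otherwise. Then $K$ is measurable, and $K_t(x,\cdot)=k_{t,x}$ a.e. for every $(t,x)$. Estimate (5.1) gives (i). By Caccioppoli's inequality, $K$ is a weak solution in $(t,x)$ for every $y$.

For $(t',x')\in Q_{r/2}$ we have
$$t'\le t,\qquad r(t',x')\ge r/2,\qquad D(t',x',y)\ge D(t,x,y)-\sqrt t.$$
So (i), used with a slightly larger $b$, gives $|K|\le cr^{-d}e^{-bD(t,x,y)^2/t}$ on $Q_{r/2}$. Caccioppoli's inequality and (I1) on $Q_{r/4}$ now give (ii) and (iii). ∎

## 6. Proof of Theorem 3

We first show that (G) forces bounded subsolutions to decay. We then construct subsolutions on horns that decay too slowly.

**Lemma 7.** *Let $C$ be real symmetric and satisfy (G) with $\chi\ge0$. Let $\lambda\ge4\kappa$. Let $Z$ be an open set, possibly empty, on which $C=0$. Let $\phi$ be bounded and locally Lipschitz, with $C\nabla\phi$ bounded. Suppose that, in distributions,*
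$$\lambda\phi-\operatorname{div}(C\nabla\phi)\le F:=m(\chi1_E+1_Z)$$
*for some $m>0$ and a measurable set $E$. Then, with $c=c(a,b,d)$,*
$$\phi(y)\le c\,m\,\lambda^{-1}e^{-\sqrt{b\lambda}\,\operatorname{dist}(y,E)}\qquad(y\notin\overline Z).$$

*Proof.* Let $0\le g\in C_c(\mathbb R^d\setminus\overline Z)$. Let $A_n$ be the operator of $C_n$, and put $v_n=(\lambda+A_n)^{-1}g\ge0$. Then $v_n\to v=(\lambda+A)^{-1}g$ in $L^2$. For $f\in C_c^\infty(Z)$ we have $\lambda\int v_nf=\frac1n\int v_n\Delta f\to0$. So $v=0$ on $Z$.

Test the equation for $v_n$ with $e^{2\epsilon\min\{|x|,k\}}v_n$, where $\epsilon>0$ is small, and let $k\to\infty$. This gives
$$\sup_n\int e^{2\epsilon|x|}\big(v_n^2+C_n\nabla v_n\cdot\nabla v_n\big)<\infty.\tag{6.1}$$
Put $\varphi=\min\{1,(R+1-|x|)_+\}$. Testing with $\varphi\phi$ gives
$$\int g\varphi\phi=\int\big(\lambda\phi\,\varphi v_n+C\nabla\phi\cdot\nabla(\varphi v_n)\big)+\int(\phi\,C\nabla v_n-v_nC\nabla\phi)\cdot\nabla\varphi+\frac1n\int\nabla v_n\cdot\nabla(\varphi\phi).$$
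The first term is at most $\int F\varphi v_n$. By (6.1), the second is $O(R^{d/2}e^{-\epsilon R})$ uniformly in $n$, and the third is $O(n^{-1/2})$ for fixed $R$. Let $n\to\infty$ and then $R\to\infty$. Using (G),
$$\int g\phi\le m\int_E\chi v\le c\,m\int g(y)\int_0^\infty\exp\Big(-\frac{3\lambda t}4-\frac{b\operatorname{dist}(y,E)^2}{2t}\Big)dt\,dy.$$
Finally, $\lambda t/2+b\varrho^2/(2t)\ge\sqrt{b\lambda}\,\varrho$ for every $\varrho\geq0$. Since $g$ is arbitrary and $\phi$ is continuous, the lemma follows. ∎

### Notation for (a)–(c)

For a concave modulus $\omega\not\equiv0$, the function $s\mapsto\log\omega(e^{-s})$ is nonincreasing and $1$-Lipschitz. Mollify it, add a constant and exponentiate. We obtain a smooth function $q$ with
$$q(s)\asymp\omega(e^{-s}),\qquad q(0)=\tfrac12,\qquad -q\le\dot q\le0,\qquad|\ddot q|\le cq.$$
Dots denote derivatives in $s$. In particular $q\ge e^{-s}/2$ for $s\ge0$.

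In each example we choose a positive function $\ell(s)$ with $\int_0^\infty\ell=\infty$. We parametrise $x_1\ge0$ by $x_1=\int_0^s\ell$, and put
$$h=e^{-s},\qquad\tau=x_2/h.$$
Thus $\partial_1s=1/\ell$ and $\partial_1\tau=\tau/\ell$. Nothing will depend on $x_3,\dots,x_d$. Fix a smooth $\zeta:\mathbb R\to[0,1]$ that vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$.

We use the following observation.

$(*)$ If $f$ is locally Lipschitz on $\{x_1\ge0\}$ with $|f|\le cq$ and $|\nabla f|\le cq/h$, then $f$ has modulus of continuity $c'\omega$ there.

Indeed, split a segment of length $\varrho$ where $h=\varrho$. On the part where $h\ge\varrho$, concavity gives $|\nabla f|\le c\,\omega(\varrho)/\varrho$. On the other part, $|f|\le c\,\omega(\varrho)$. Bounded Lipschitz functions also have modulus $c\omega$.

### Proof of (a)

Here $\int_0^\infty q=\infty$. Put
$$J(s)=1+\int_0^sq,\qquad\ell=N_1e^{-s}+q/J,$$
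with $N_1\ge1$ to be chosen. Then $-2\ell\le\dot\ell\le0$ and $h/\ell\le1/N_1$. Since $\log J\to\infty$, we have $\int_0^\infty\ell=\infty$. On the other hand,
$$\int_0^\infty\frac{\ell^2}q\,ds\le4N_1^2\int_0^\infty e^{-s}ds+2\int_0^\infty\frac q{J^2}\,ds<\infty.\tag{6.2}$$

Define
$$w=\begin{cases}q\,(1-\tau^2)_+,&x_1\ge0,\\ \tfrac12(1+x_1)(1-x_2^2)_+-x_1,&-1\le x_1\le0,\\ 1,&x_1\le-1.\end{cases}$$
By $(*)$, $w$ has modulus $c\omega$. Let $H=\{x_1>0,\ |\tau|<1\}$ be the horn, and let $Z=\{x_1>0,\ |\tau|>1\}$.

On $\{x_1>0\}$ put
$$T=\int_0^s\frac{\ell^2}q-\frac{\min\{x_2^2,h^2\}}{3q}.$$
This function is locally Lipschitz, and it is bounded by (6.2) and $q\ge h/2$. In $H$,
$$w\,\partial_1T=\ell(1-\tau^2)+\frac{\dot q\,h^2}{3q\ell}\,\tau^2(1-\tau^2),\qquad w\,\partial_2T=-\frac23x_2(1-\tau^2).$$
Both expressions vanish at $|\tau|=1$. So $w\nabla T$ is bounded and locally Lipschitz on $\{x_1>0\}$. In $H$,
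$$\operatorname{div}(w\nabla T)=\frac{\dot\ell}\ell(1-\tau^2)-2\tau^2-\frac23(1-3\tau^2)+O\Big(\frac{h^2}{\ell^2}\Big)\le-\frac23+\frac c{N_1^2},$$
where $c$ does not depend on $N_1$. Fix $N_1$ so that the right side is at most $-1/2$.

Next, $\operatorname{div}(w\nabla e^{-x_1})=(w-\partial_1w)e^{-x_1}$. We have $w-\partial_1w\ge1/2$ on $\{x_1<0\}$, and
$$w-\partial_1w\ge q(1-\tau^2)+2q\tau^2/\ell\quad\text{in }H.$$
So this divergence is nonnegative, and it has a positive lower bound on $\{x_1\le2\}\setminus\overline Z$. The function $\operatorname{div}(w\nabla(\zeta(x_1)T))$ is bounded on $\{x_1\le2\}$. Hence, for large $N_2$, the function $\Psi=N_2e^{-x_1}-\zeta(x_1)T$ satisfies
$$\operatorname{div}(w\nabla\Psi)\ge\tfrac12\quad\text{a.e. outside }Z.$$

Suppose (G) holds, and take $\lambda\ge4\kappa$. Put $\phi=\zeta(x_1+5)e^{2\lambda\Psi}$. Both $\phi$ and $w\nabla\phi$ are bounded and locally Lipschitz. Almost everywhere on $\{x_1>-3\}\setminus Z$,
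$$\operatorname{div}(w\nabla\phi)\ge2\lambda\phi\operatorname{div}(w\nabla\Psi)\ge\lambda\phi.$$
So Lemma 7 applies with $E=\{-4\le x_1\le-3\}$ and some $m$. It gives $\phi\to0$ as $x_1\to\infty$ in $H$. But $\Psi$ is bounded on $H$, so $\inf_H\phi>0$. This is a contradiction. ∎

### Proof of (b) and (c)

For (b), replace $\omega(\varrho)$ by $\min\{\omega(\varrho),\varrho\log(e/\varrho)\}$ on $[0,1]$, extended as a constant. This concave modulus still satisfies $\omega(\varrho)/\varrho\to\infty$. For (c), take $\omega(\varrho)=\varrho$ and $q=e^{-s}/2$.

Put $\ell=e^{-s}/q$. Then $\ell$ is nonincreasing, $\ell(0)=2$, and $\ell\ge c/(1+s)$, so that $\int_0^\infty\ell=\infty$. In (b) we have $\ell\to0$. In (c) we have $\ell\equiv2$.

As a function of $x_1$, $h$ satisfies $h'=-h/\ell=-q$. Extend $h$ to a smooth nonincreasing function on $\mathbb R$ that is constant for $x_1\le-1$. Choose $\sigma\in C_c^\infty(\mathbb R)$ with $\sigma(\tau)=\tau$ on $[-1,1]$. Define
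$$v=e_1+h'\sigma(\tau)e_2,\qquad C=v\otimes v+\big(1-\zeta(x_1+2)\big)(I-e_1\otimes e_1).$$
Then $C=I$ on $\Omega$, and $C$ has modulus $c\omega$ by $(*)$. Where $|\tau|<1$ we have $v\cdot\nabla\tau=0$ and $\operatorname{div}v=h'/h$.

Let $\beta(\tau)=\cos(\pi\tau/2)1_{\{|\tau|<1\}}$, so that $\beta''\ge-3\beta$ in distributions. For $\lambda>0$ put
$$\Phi(x_1)=\exp\Big(-\int_0^{x_1}k\Big),\qquad k=\begin{cases}2\lambda+2,&x_1<0,\\ \lambda\ell,&x_1>0.\end{cases}$$
Since $k$ is nonincreasing, $\Phi''\ge k^2\Phi$ in distributions. Since $h\ge1$ for $x_1\le0$,
$$\operatorname{div}\big(C\nabla(\Phi\beta)\big)\ge\Big(k^2+k\frac{|h'|}h-3\cdot1_{\{x_1<0\}}\Big)\Phi\beta\ge\lambda\Phi\beta.$$

Suppose (G) holds and $\lambda\ge4\kappa$. Apply Lemma 7 to $\zeta(x_1+5)\Phi\beta$, with $E$ as in (a) and $Z=\emptyset$. On the line $x_2=0$ it gives $\Phi(x_1)\le c_\lambda e^{-\sqrt{b\lambda}\,x_1}$ for $x_1>0$. Hence
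$$\sqrt{b\lambda}\le\lambda\lim_{s\to\infty}\ell(s).$$
In (b) the right side is zero, a contradiction. In (c), the supposed bound implies (G) with one fixed $b$ and every $\kappa>0$. Then $\sqrt{b\lambda}\le2\lambda$ for all $\lambda>0$, which fails for small $\lambda$. ∎

### Proof of (d)

Let $W$ be a component of the interior of $\Omega^c$. Let $\chi(x)>0$ and $\varrho=\operatorname{dist}(x,W)$. It suffices to show that
$$|x-y|\le(2+6/\sqrt b)\,\varrho\qquad\text{for all }y\in W.\tag{6.3}$$
We may assume that $|x-y|>2\varrho$.

*The tube.* Follow a simple polygonal path in $W$ from $y$ until it first meets $\overline{B(x,2\varrho)}$. Continue radially to $x$, round the corners, and reverse the direction. This gives a smooth embedded unit-speed arc $\gamma:[-l_0,l_1]\to\mathbb R^d$ from $x$ to $y$. It is straight on $[-l_0,0]$, with $0<l_0\le2\varrho$, and $\gamma([0,l_1])\subset W$.

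Use an orthonormal normal frame, constant for $s\le0$, to define tubular coordinates $(s,z)$ with $z\in\mathbb R^{d-1}$ and $|z|\le h_0$. Choose $h_0<\min\{\varrho,l_0,l_1\}$ so small that:

* these are regular coordinates with $|\partial_s|\le2$;
* the part $s\ge0$ of the tube lies in $W$;
* $\chi\ge\chi(x)/2$ on $E=B(x,2h_0)$.

For $V>0$, let $h=h_0$ for $s\le0$ and $h'=-\min\{1,Vh\}$ for $s>0$. Then $h'/h=-V$ for $s\ge h_0$. On $\{|z|<h(s)\}$ put
$$v=\partial_s+\frac{h'}h\,z\cdot\partial_z.$$
Then $|v|\le3$, $v\cdot\nabla(z/h)=0$ and $\operatorname{div}v\le h'/h+c_1$. Here $c_1$ depends only on the tube. Define $C=v\otimes v$ on $\{0<s<l_1,\ |z|<h\}$, and $C=I$ elsewhere. This matrix is admissible for every $V$.

*The subsolution.* Let $\beta\ge0$ be the first Dirichlet eigenfunction of the unit ball of $\mathbb R^{d-1}$, extended by zero. Put $\phi_0=\Phi(s)\beta(z/h)$ in the tube and $\phi_0=0$ outside, where
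$$\Phi(s)=e^{2\sqrt\lambda(h_0-s)}\quad(s\le h_0),\qquad\Phi(s)=\frac{(l_1-s)_+}{l_1-h_0}\quad(s\ge h_0).$$
For large $\lambda$, $\Phi$ is convex. We have $C\nabla\phi_0=\Phi'\beta\,v+1_{\{s<0\}}\nabla_z\phi_0$. After enlarging $c_1$, we get in distributions, away from the end $s=-l_0$,
$$\operatorname{div}(C\nabla\phi_0)\ge\Big(\Phi''+\Big(\frac{|h'|}h-c_1\Big)|\Phi'|-c_1\Phi\Big)\beta.$$
The right side is at least $\lambda\phi_0$ once $3\lambda\ge2c_1\sqrt\lambda+c_1$ and $V\ge c_1+(\lambda+c_1)l_1$.

Multiply $\phi_0$ by a fixed smooth nonnegative function of $s$ that vanishes near $-l_0$ and equals $1$ for $s\ge-l_0+h_0$. The resulting error is supported in $E$ and is at most $c\sqrt\lambda\,e^{6\varrho\sqrt\lambda}$. For $h_0<s<l_1$, Lemma 7 gives
$$\frac{l_1-s}{l_1-h_0}\le c\exp\Big(6\varrho\sqrt\lambda-\sqrt{b\lambda}\,\big(|x-\gamma(s)|-2\varrho\big)\Big),$$
with $c$ independent of $\lambda$ and $V$. Let $\lambda\to\infty$, and then $s\to l_1$. This proves (6.3). ∎

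## 7. Proof of Theorem 4

Let $t>0$, $x\in\Omega$ and $|\alpha|\le1$. Let $\psi$ be bounded and real with $|\nabla\psi|\le\rho$. On $B(x,r(t,x))$ we have $|\psi-\psi(x)|\le1+\rho^2t$. So (I0), (I1) and (2.2) give
$$|\partial^\alpha S_tf(x)|\le c\,r(t,x)^{-d/2}t^{-|\alpha|/2}e^{c\rho^2t}\|e^{\psi-\psi(x)}f\|_2.\tag{7.1}$$
Thus $S_tf(x)=(f,k_{t,x})$ for some $k_{t,x}\in L^2$. By the equicontinuity in (I1), the map $x\mapsto k_{t,x}$ is $C^1$ from $\Omega$ to $L^2$. By (7.1),
$$\|e^{\psi(x)-\psi}\partial_x^\alpha k_{t,x}\|_2\le c\,r(t,x)^{-d/2}t^{-|\alpha|/2}e^{c\rho^2t}.$$
Define $k^*_{t,y}$ in the same way from $S_t^*$.

For small $s>0$, the semigroup law shows that $S_z$ has the kernel
$$K_z(x,y)=(S_{z-2s}k^*_{s,y},\,k_{s,x})$$
on $\Omega\times\Omega$. This gives the asserted continuity and differentiability.

The matrices $e^{i\vartheta}C$ with $|\vartheta|\le\theta'$ satisfy our hypotheses uniformly, and a continuous kernel is unique. So it suffices to prove the bounds for real $z=2t$. In that case
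$$\partial_x^\alpha\partial_y^\beta K_{2t}(x,y)=(\partial_y^\beta k^*_{t,y},\,\partial_x^\alpha k_{t,x}).$$
Apply the Cauchy–Schwarz inequality with the weights $e^{\pm\psi}$, where $\psi=\rho\min\{|\cdot-y|,|x-y|\}$. This gives
$$|\partial_x^\alpha\partial_y^\beta K_{2t}(x,y)|\le c\,(r_xr_y)^{-d/2}t^{-(|\alpha|+|\beta|)/2}e^{2c\rho^2t-\rho|x-y|}.$$
Now take $\rho=|x-y|/(4ct)$.

If $C\in C^{0,\nu}(\Omega)$, then (I1) also gives (7.1) for increments of size $|h|<r(t,x)/4$, with the extra factor $(|h|/r(t,x))^\nu$. The same argument then gives the Hölder bounds. ∎
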